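\documentclass[a4paper,onecolumn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{All at Once Is Not Enough: Cross-Perspective Links and Lorentz Covariance in Relational Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Relational quantum mechanics (RQM) holds that a quantum state describes one system relative to another, and that interactions give rise to events in which variables take values \cite{Rovelli}. Adlam and Rovelli \cite{AR} added the postulate of \textbf{cross-perspective links}, according to which anyone who reads an intact record obtains the value that was originally observed. Events then become absolute, while states remain relational. They suggested that this ontology needs no preferred frame, provided the laws fix the distribution of events all at once instead of generating it in time. They left open whether a single distribution over all events exists.

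The suggestion has withstood the subsequent discussion of no-go theorems for absolute events, because these theorems make assumptions which an all-at-once theory can reject. Some forbid retrocausality or nonlocal influence. Others impose the Born rule on pairs of outcomes that nobody could compare. Ref \cite{Adlam23} argues that a retrocausal theory can therefore keep both absolute events and the quantum predictions for every individual observer.

In this article we determine whether such a theory can be Lorentz covariant, for quantum circuits in Minkowski spacetime. A distribution obeying \textbf{cross-perspective links} and each observer's Born rule always exists. It can be chosen covariantly for finite circuits, and for all circuits in $1+1$ dimensions (theorem \ref{exist}). Our main result is that in $2+1$ or more dimensions it cannot be chosen covariantly in general: we construct a locally finite network of Wigner's friends with symmetries that \emph{no} such distribution respects (theorem \ref{main}). The proof allows arbitrary nonlocality and retrocausality, involves no choice of settings, and applies the Born rule only to values actually held by one observer at one place.

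The obstruction also constrains finite experiments. Under any covariant rule, two finite experiments can be identical throughout an arbitrarily large region and yet give probabilities differing by more than $0.2$ to the same pair of outcomes inside it (theorem \ref{finite}). After proving these results we consider some objections.

\section{RQM \label{RQM}}

We need a setting in which it is unambiguous which events occur, so we work with circuits and take the measured variables as given.

\begin{definition}
A \textbf{network} is a quantum circuit in Minkowski spacetime, with gates at distinct points and wires along distinct future-directed timelike curves, such that every bounded region meets only finitely many gates and wires. Each wire starts at a gate, and either ends at a gate or is discarded. It carries a finite-dimensional Hilbert space and a \emph{pointer}, which is a projective measurement $\{\Pi_i\}$, possibly trivial. Each gate is an isometry from its incoming wires to its outgoing wires. Every finite set of wires, none of which precedes another in the circuit, has a density operator, and these operators are consistent with partial traces and with the action of the gates.
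\end{definition}

A gate with no incoming wires is a \emph{source}. If every gate has finitely many ancestors, the sources determine the density operators. They may be read as states relative to a system which has not yet interacted with the wires. We will use the following three postulates.

\begin{enumerate}
\item \textbf{Absolute events:} in each run every pointer takes a single value, and there is a probability distribution over the resulting histories.

\item \textbf{First-person Born rule:} the values on the wires leaving any one gate are jointly distributed according to the Born rule.

\item \textbf{Cross-perspective links:} if a gate $V$ has an incoming wire $\alpha$ and an outgoing wire $\alpha'$ such that $V\Pi^{\alpha}_i=\Pi^{\alpha'}_iV$ for all $i$, then $\alpha$ and $\alpha'$ have the same value with probability one.
\end{enumerate}

The second postulate expresses what ref \cite{Adlam23} calls first-person universality. An observer's memory and her new outcome leave the same gate, so everything she knows at one time has quantum statistics. Nothing is assumed about values held at different places. The third postulate applies whenever a gate reads a record faithfully or passes it on undisturbed. We call a distribution satisfying these postulates an \emph{event law} for the network.

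Poincar\'e transformations will always be proper and orthochronous. They move gates and wires, carrying the Hilbert spaces, isometries, pointers and states along unchanged.

\begin{definition}
\textbf{Covariance:} a rule which assigns an event law to each network in some Poincar\'e-invariant class is covariant if transforming the network transforms its event law in the same way.
\end{definition}

In particular, a covariant rule gives each network a law that is invariant under the symmetries of that network. Individual histories need not be symmetric. The rule may also depend on the whole network in any way, so the statistics of an event may depend on gates which are distant or in its future.

\section{Consistency \label{consistency}}

We first show that the postulates do not conflict with one another.

\begin{theorem}\label{exist}
Every network has an event law. There is a covariant rule on the class of finite networks in any dimension, and on the class of all networks in $1+1$ dimensions.
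\end{theorem}

\begin{proof}
Take a finite set of gates, and add every gate that lies between two of them in the circuit. The resulting set is finite because causal diamonds are bounded. List its gates in an order compatible with the circuit. Start with the wires entering the set and apply the gates one at a time. At each stage none of the current wires precedes another, so their pointers have a Born distribution.

Consider one gate $V$. Let $a$ and $a'$ denote the joint values of its incoming and outgoing wires, and $z$ the values of the other current wires. The Born distributions $\mu(a,z)$ before the gate and $\mu'(a',z)$ after it have the same marginal on $z$. Call $a'$ a successor of $a$ if $\Pi_{a'}V\Pi_a\neq0$. For a set $I$ of incoming values, let $I'$ be the set of their successors. Then $V\Pi_I=\Pi_{I'}V\Pi_I$, so the positive operator $F=V^\dagger\Pi_{I'}V$ satisfies $F\Pi_I=\Pi_I$, and hence $F\geq\Pi_I$. Therefore
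\[
\mu(I,z)\leq\mu'(I',z)\qquad\text{for all $I$ and $z$.}
\]
By the supply and demand theorem \cite{Gale}, this is exactly the condition for $\mu(\cdot,z)$ and $\mu'(\cdot,z)$ to have a coupling in which $a'$ is always a successor of $a$.

Chaining these couplings gives a Markov process with the Born distribution at every stage, so postulate two holds at the listed gates. If $V\Pi^\alpha_i=\Pi^{\alpha'}_iV$ for all $i$, then $\Pi_{a'}V\Pi_a$ vanishes unless $a'$ and $a$ give $\alpha'$ and $\alpha$ the same value, so postulate three holds there too. The space of histories is a countable product of finite sets, and each gate imposes closed convex conditions on its probability measures. Since any finite number of these conditions can be met, the event laws form a nonempty compact convex set.

For a finite network, choose the event law of greatest Shannon entropy. It is unique by strict concavity, so this rule is covariant.

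In $1+1$ dimensions the Poincar\'e group is solvable, so the symmetry group of any network is amenable. An amenable group acting by continuous affine maps on a nonempty compact convex set has a fixed point \cite{Day}, so there is an invariant event law. Choose one for a representative of each Poincar\'e orbit of networks and transport it around the orbit.
\end{proof}

The construction of the couplings is not new. It follows Bell's stochastic beables \cite{Bell} and, more closely, Aaronson's flow theory \cite{Aaronson}. We include it to show that the obstruction below comes from \textbf{covariance}. It also shows that the objections of ref \cite{MZ} do not amount to a contradiction among our three postulates. It does not defend the claim that the quantum formalism is complete, which ref \cite{Adlam26a} proposes to give up.

\subsection{What the existing theorems leave open}

The Local Friendliness theorem \cite{Bong} assumes locality and the independence of outcomes from later choices. Gisin's argument against covariant nonlocal models \cite{Gisin}, and its recent extension to stochastic causal models \cite{Rutzinger}, assume independent settings and no retrocausality. None of these assumptions binds an all-at-once theory.

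A second family of arguments requires the Born rule to hold on the simultaneity surfaces of every frame. It includes ref \cite{Berndl} for particle trajectories, the Pusey--Masanes argument discussed in ref \cite{Healey}, and the theorems of Leegwater \cite{Leegwater} and of Ormrod and Barrett \cite{OB}. These are the closest to our result, and we will use their basic experiment as a component. But as refs \cite{SYL,Adlam23} emphasize, they apply the Born rule to pairs of outcomes which no observer can access. That assumption is not implied by \textbf{covariance}: the experiments in question are finite, so by theorem \ref{exist} they have covariant event laws.

We know of no earlier argument against covariant absolute events which does without both kinds of assumption. Our strategy is to arrange many copies of the basic experiment so that correlations which observers do see force a bound on one which nobody sees.

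\section{A network of friends \label{network}}

Fix an integer $L\geq4$ and put $n=4L^2$. We will place a pair of laboratories on every edge of a tree with $n$ edges at each vertex. We work in $2+1$ dimensions with coordinates $(t,x,y)$. In higher dimensions the same construction applies, with all transformations acting trivially on the remaining coordinates.

\subsection{The arrangement in spacetime}

Let $\beta=\pi/(2n)$, let $\sigma>0$ be small, and define
\[
u=(\cos\beta,\,1,\,\sigma),\qquad u'=(-\cos\beta,\,-1,\,\sigma).
\]
Let $R$ be the rotation by $2\pi/n=4\beta$ about the $t$ axis. Let $J$ be the rotation by $\pi$ about the timelike line through $(0,0,\sigma)$ with direction $(1,\cos\beta,0)$. This line passes through the midpoint of $u$ and $u'$ and is orthogonal to $u-u'$, so $J$ exchanges the two points.

Let $\Gamma=\mathbb{Z}_n*\mathbb{Z}_2$ be the free product, acting on spacetime through the generators $R$ and $J$. We regard each $h\in\Gamma$ as a half-edge of a tree. Its vertex is the coset $h\langle R\rangle$, and the other half of its edge is $\bar h=hJ$. We write $h\sim k$ when $h$ and $k$ are distinct half-edges at the same vertex, and we write $h_0$ for the identity. The group acts on the tree by left multiplication. To each half-edge we assign the point $p_h=hu$.

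\begin{lemma}\label{geometry}
For sufficiently small $\sigma>0$:
\begin{enumerate}
\item[(a)] $p_h$ and $p_{\bar h}$ are spacelike separated, but $p_{\bar k}$ is in the chronological past of $p_h$ whenever $h\sim k$;
\item[(b)] for every bounded region $K$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma K\cap K\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to compare $u$ with $R^ju'$. Their time difference is $2\cos\beta$. For $j=0$ their spatial distance is $2$. For $1\leq j<n$ and $\sigma=0$ it is $2|\cos2j\beta|\leq2\cos2\beta<2\cos\beta$, and this strict inequality persists for small $\sigma$.

(b) Write $\Lambda_\gamma$ for the linear part of $\gamma$, and let $\tau=(1,0,0)$. The vertex of $h$ has a well-defined position $h(0)$ and unit timelike vector $\Lambda_h\tau$, since $R$ fixes both $0$ and $\tau$. We call the velocity of $\Lambda_h\tau$ the velocity of the vertex.

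We first locate these velocities in the open unit disc. Let $D_{h_0}$ be the cap $\{v_x>\cos\beta\}$ and let $D_h=\Lambda_hD_{h_0}$. The transformation $\Lambda_J$ reverses the vector $(\cos\beta,1,0)$, so it exchanges the two sides of the chord $v_x=\cos\beta$. Thus $D_{\bar h}$ is the interior of the complement of $D_h$. At the vertex of $h_0$, the $n$ caps have half-angle $\beta$ and centres $4\beta$ apart. They are disjoint, and their closures do not contain the velocity $0$ of that vertex. The same then holds at every vertex.

It follows that the caps are nested along any path which does not backtrack, and that every vertex lying beyond the half-edge $h$ has its velocity in $D_h$. A vertex on the near side of $h_0$ therefore has velocity $0$ or a velocity in some $D_k$ with $k\sim h_0$. In either case $v_x\leq\cos3\beta$. Now boost along $x$ to the rest frame of the axis of $J$, where $\Lambda_J$ simply reverses velocities. In this frame, vertices on the near side have $v_x\leq-\kappa$ and vertices on the far side have $v_x\geq\kappa$, where
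\[
\kappa=\frac{\cos\beta-\cos3\beta}{1-\cos\beta\cos3\beta}>0 .
\]
Transporting this frame by $h$ gives a frame with the same property for $h$. In it, the vector $\xi_h=\Lambda_h(0,0,1)$ has components $(0,0,1)$.

Suppose that the path from the vertex of $h_0$ to the vertex of $\gamma$ leaves successive vertices along $h_1,\dots,h_\ell$, with $\ell\geq1$. Since $J(0)=(0,0,2\sigma)$, we have
\[
\gamma(0)=2\sigma\sum_{i=1}^{\ell}\xi_{h_i}.
\]
Put $\tau'=\Lambda_\gamma\tau$, let $d>0$ be the rapidity between $\tau$ and $\tau'$, and define
\[
\omega(z)=\frac{\det(\tau,\tau',z)}{\sinh d}.
\]
This is the Minkowski product of $z$ with a unit spacelike vector orthogonal to $\tau$ and $\tau'$. Both $\omega$ and $\omega\circ\Lambda_\gamma$ are therefore unit covectors vanishing on $\tau$, so they are bounded by the Euclidean norm $|z|$.

In the frame belonging to $h_i$, write $\tau=t(1,v)$ and $\tau'=t'(1,v')$. Then
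\[
\det(\tau,\tau',\xi_{h_i})=tt'(v'_x-v_x)\geq2\kappa tt',\qquad
\sinh d<\cosh d=tt'(1-v\cdot v')<2tt'.
\]
Hence $\omega(\xi_{h_i})\geq\kappa$ for every $i$, and for any point $z$,
\[
2\sigma\kappa\ell\leq\omega(\gamma(0))=\omega(\gamma z)-\omega(\Lambda_\gamma z)\leq|\gamma z|+|z| .
\]
If $z$ and $\gamma z$ both lie in $K$, this bounds $\ell$, which leaves finitely many possibilities for $\gamma$.
\end{proof}

Proper actions of free groups on Minkowski spacetime were discovered by Margulis \cite{Margulis}, and ours is of the kind obtained from strip deformations in ref \cite{DGK}. What we need in addition is the causal pattern in part (a).

\subsection{The experiment}

There is one qubit for each half-edge, with Pauli operators $X_h,Y_h,Z_h$. Put $c=\cos(\pi/8)$ and $s=\sin(\pi/8)$, and define the observables
\[
\hat C_h=cZ_h+sX_h,\qquad \hat A_h=-sZ_h+cX_h ,
\]
both with eigenvalues $\pm1$. The experiment has five stages.

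\begin{enumerate}
\item \textbf{Sources:} at each vertex a source prepares its $n$ qubits in the state
\begin{equation}\label{state}
|\phi\rangle=\sum_{j=-L}^{L}f_j\,|n/2+j\rangle,\qquad
f_j=\binom{2L}{L+j}\binom{4L}{2L}^{-1/2},
\end{equation}
where $|w\rangle$ is the normalized equal superposition of all bit strings with $w$ ones.

\item \textbf{Entanglement:} on each edge a controlled-$Z$ gate acts on the qubits $h$ and $\bar h$.

\item \textbf{Friends:} a friend measures $\hat C_h$ unitarily and writes the result on several record qubits, one for each reader who will use it.

\item \textbf{Superobservers:} at $p_h$ a superobserver receives the qubit $h$ and all of the friend's records. She reverses the friend's measurement, measures $\hat A_h$, and likewise writes the result on one record qubit for each of its readers.

\item \textbf{Readers:} there is one reader for each of the following pairs of results:
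\begin{equation}\label{pairs}
\begin{array}{ll}
(C_h,C_{\bar h}),\quad(A_h,A_{\bar h})&\text{for each } h,\\[2pt]
(C_h,C_k),\quad(A_{\bar h},A_{\bar k}),\quad(C_h,A_{\bar k})&\text{for each ordered pair } h\sim k.
\end{array}
\end{equation}
A reader receives the two records and copies them into her two memory qubits. If a friend's record is involved, a second gate then reverses the reading, and each such record continues to its superobserver.
\end{enumerate}

The wires which bring records to the readers, and the readers' memory wires, have their record bases as pointers. All other pointers may be taken to be trivial, since further pointers would only add constraints. Systems which are no longer needed are discarded.

We must check that all this fits into spacetime. The reader of $(C_h,A_{\bar k})$ and her reversal are placed on the segment from $p_{\bar k}$ to $p_h$, which is future-directed and timelike by lemma \ref{geometry}(a). A reader of two friends is placed, with her reversal, in the common past of their superobservers. A reader of two superobservers is placed in their common future. Each friend is placed in the past of all her readers. The controlled-$Z$ gate of $h_0$ is placed on the axis of $J$, in the past of both friends. The source of $h_0$ is placed on the axis of $R$, in the past of its $n$ controlled-$Z$ gates. These last placements are possible because a timelike line eventually enters the past of any finite set.

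We make these choices, and choose timelike curves of finite length for the wires, for one representative of each $\Gamma$-orbit, and then transport them by $\Gamma$. This is consistent because $\Gamma$ acts freely on the wires and on all gates except the sources and the controlled-$Z$ gates. Those lie on the axes of their stabilizers and are symmetric in their qubits. All the causal conditions are open, so a generic choice keeps the gates and curves distinct. There are finitely many orbits, so lemma \ref{geometry}(b) gives local finiteness.

Finally, a reading followed by its reversal acts as the identity on the records. Removing these pairs of gates leaves a circuit in which every gate has finitely many ancestors. This circuit defines the quantum states, with the copying isometry applied for wires between a reading and its reversal. We obtain a network $N$ which is invariant under $\Gamma$.

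\subsection{The correlations}

Let $\langle\cdot\rangle$ denote the quantum expectation after the second stage. Each pair in (\ref{pairs}) refers to two different qubits, and its reader's Born distribution is that of measuring the corresponding observables in this state. For $h\sim k$ define
\[
\hat S_h=\hat C_h+\hat A_{\bar h},\qquad
b=\langle\hat C_h\hat C_{\bar h}\rangle-\langle\hat A_h\hat A_{\bar h}\rangle,\qquad
r=-(n-1)\langle\hat S_h\hat S_k\rangle .
\]
Every term in $b$ and $r$ is the correlation of one of the pairs (\ref{pairs}).

\begin{lemma}\label{quantum}
The numbers $b$ and $r$ do not depend on $h$ or $k$. Their sum $B=b+r$ exceeds $4.09$ for every $L\geq4$, and tends to $2+2\sqrt2$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Vandermonde's identity and the variance of the hypergeometric distribution give
\[
\sum_jf_j^2=1,\qquad\sum_jf_jf_{j+1}=\frac{2L}{2L+1},\qquad\sum_jj^2f_j^2=\frac{L^2}{4L-1}.
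\]
The state (\ref{state}) is real, is invariant under permutations, and has $f_j=f_{-j}$. So each of its qubits has $\langle Y\rangle_\phi=\langle Z\rangle_\phi=0$. The sum of its $n$ operators $Z$ equals $-2j$ on $|n/2+j\rangle$, and so has mean square $4L^2/(4L-1)=n/(4L-1)$. Expanding the square gives
\[
q:=-(n-1)\langle Z_hZ_k\rangle_\phi=1-\frac1{4L-1}.
\]
The sum of the operators $X$ has matrix element $\sqrt{n^2/4+n/2-j(j+1)}$ between $|n/2+j\rangle$ and $|n/2+j+1\rangle$. For $-L\leq j<L$ this is at least $n/2$. Hence
\[
m:=\langle X\rangle_\phi\geq\sum_jf_jf_{j+1}=\frac{2L}{2L+1}.
\]

Conjugation by the controlled-$Z$ gates fixes $Z_h$ and sends $X_h$ to $X_hZ_{\bar h}$. It therefore sends
\begin{align*}
\hat C_h\hat C_{\bar h}&\mapsto c^2Z_hZ_{\bar h}+s^2Y_hY_{\bar h}+cs(X_h+X_{\bar h}),\\
\hat A_h\hat A_{\bar h}&\mapsto s^2Z_hZ_{\bar h}+c^2Y_hY_{\bar h}-cs(X_h+X_{\bar h}),\\
\hat S_h&\mapsto cZ_h(1+X_{\bar h})-sZ_{\bar h}(1-X_h).
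\end{align*}
We evaluate the right-hand sides in the product of the source states. The qubits $h$ and $\bar h$ come from different sources, so $b=4csm$. For $h\sim k$, the qubits $\bar h$ and $\bar k$ come from two sources which differ from each other and from the source of $h$ and $k$. Every term containing $Z_{\bar h}$ or $Z_{\bar k}$ thus has zero mean, leaving $r=c^2(1+m)^2q$. Altogether
\[
B=\sqrt2\,m+\frac{2+\sqrt2}{4}\,(1+m)^2q .
\]
For $L\geq4$ we have $m\geq8/9$ and $q\geq14/15$, so
\[
B\geq\frac{8\sqrt2}{9}+\frac{2+\sqrt2}{4}\cdot\frac{4046}{1215}>4.09 .
\]
As $L\to\infty$, both $m$ and $q$ tend to $1$.
\end{proof}

The role of the state (\ref{state}) is to squeeze the collective variable $\sum\hat S_h$ at each vertex while leaving each edge close to a Bell state.

\section{Covariance \label{covariance}}

Take any event law for $N$, with expectation $\E$. The \textbf{first-person Born rule} makes all the records written by one friend agree, so they have a common value $C_h=\pm1$. Likewise each superobserver has a value $A_h=\pm1$. By \textbf{cross-perspective links} each reader obtains the values of the records she reads, and by the \textbf{first-person Born rule} her two values have quantum statistics. So every pair in (\ref{pairs}) has its quantum correlation.

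The pair $(C_h,A_{\bar h})$ is not on the list. Indeed nobody could read it, because $C_h$ is erased at spacelike separation from $p_{\bar h}$. We assume nothing about its correlation
\[
\chi_h=\E[C_hA_{\bar h}],
\]
but the postulates constrain it from both sides.

\begin{lemma}\label{bounds}
For every event law, at every vertex and on every edge respectively,
\begin{equation}\label{ineq}
\frac1n\sum_{h\text{ at the vertex}}\chi_h\geq\frac r2-1,
\qquad\qquad
\frac{\chi_h+\chi_{\bar h}}2\leq1-\frac b2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $S_h=C_h+A_{\bar h}$. Then $\E S_h^2=2+2\chi_h$. For $h\sim k$, all four products in $S_hS_k$ belong to pairs in (\ref{pairs}), so $\E S_hS_k=-r/(n-1)$. Summing over the half-edges at a vertex,
\[
0\leq\E\Big(\sum_hS_h\Big)^2=2n+2\sum_h\chi_h-nr,
\]
which is the first inequality. For the second, every history satisfies the CHSH inequality \cite{CHSH}
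\[
C_h(C_{\bar h}+A_{\bar h})+A_h(C_{\bar h}-A_{\bar h})\leq2,
\]
since one bracket is zero and the other is $\pm2$. Taking expectations gives $b+\chi_h+\chi_{\bar h}\leq2$.
\end{proof}

\begin{theorem}\label{main}
The network $N$ has event laws, but none of them is invariant under both $R$ and $J$. Hence in $2+1$ or more dimensions there is no covariant rule which assigns to every network a distribution satisfying \textbf{absolute events}, the \textbf{first-person Born rule} and \textbf{cross-perspective links}.
\end{theorem}

\begin{proof}
Event laws exist by theorem \ref{exist}. Invariance under $R$ makes $\chi_h$ the same for all half-edges at the vertex of $h_0$, so $\chi_{h_0}\geq r/2-1$. Invariance under $J$ gives $\chi_{h_0}=\chi_{\bar h_0}$, so $\chi_{h_0}\leq1-b/2$. Together these imply $B\leq4$, contradicting lemma \ref{quantum}. Since $R$ and $J$ are symmetries of $N$, a covariant rule would have to give $N$ a law invariant under both.
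\end{proof}

Lemma \ref{bounds} also describes what the event laws of $N$ must look like. Regard $\chi_h-\chi_{\bar h}$ as a flow out of the vertex of $h$. Combining the two inequalities gives
\[
\sum_{h\text{ at a vertex}}(\chi_h-\chi_{\bar h})\geq n(B-4)>0 ,
\]
so every vertex is a net source of this flow. An infinite tree can carry the flow away to infinity, but only by distinguishing the two ends of some edges, and nothing in the network distinguishes them.

We note that the ingredients of this argument have precedents. Positivity of the variance of collective variables is used to bound correlations in ref \cite{NW}, and to obtain Bell inequalities for symmetric many-body states in ref \cite{Tura}. The failure of symmetrization on non-amenable structures is known in probability theory: a monotone coupling may exist when no invariant one does \cite{Mester}, and an invariant partial order need not extend to an invariant random total order \cite{GLM,Alpeev}. Results of the latter kind would obstruct the particular construction in theorem \ref{exist}, which orders the gates. Theorem \ref{main} excludes every invariant event law, whether or not it comes from an ordering.

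\subsection{Finite experiments}

Covariant rules for finite networks do exist, but they must behave in a peculiar way.

\begin{theorem}\label{finite}
Take any covariant rule on finite networks in $2+1$ or more dimensions, and any bounded region $K$ containing the events $C_{h_0}$ and $A_{\bar h_0}$ of $N$. There are two finite networks whose gates, wires and quantum states coincide with those of $N$ throughout $K$, but for which the probabilities that $C_{h_0}=A_{\bar h_0}$ differ by at least $(B-4)/4$. This bound does not depend on $K$, and it tends to $(\sqrt2-1)/2>0.2$ as $L\to\infty$.
\end{theorem}

\begin{proof}
Given a finite subtree, truncate $N$ as follows. Keep the sources of its vertices. Keep the controlled-$Z$ gates, friends and superobservers of its edges, and the readers who use only these. Omit the records intended for other readers, and discard the unused source qubits. Each remaining reader has the same Born distribution as in $N$. So the proof of lemma \ref{bounds} applies to every retained edge, and to every retained vertex whose neighbours are all retained.

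For $D\geq1$, let $N_1$ be the truncation to the vertices within $D$ steps of the vertex of $h_0$. Let $N_2$ be the truncation to those within $D$ steps of either end of the edge of $h_0$. Only finitely many gates and wires of $N$ meet $K$, and their states depend on finitely many sources. Both truncations therefore coincide with $N$ in $K$ when $D$ is large.

Now $N_1$ is invariant under $R$, so its law has $\chi_{h_0}\geq r/2-1$. And $N_2$ is invariant under $J$, so its law has $\chi_{h_0}\leq1-b/2$. These values differ by at least $(B-4)/2$, and the probability that $C_{h_0}=A_{\bar h_0}$ is $(1+\chi_{h_0})/2$.
\end{proof}

Thus no covariant rule has an infinite-volume limit along all truncations of $N$. This is not the familiar influence of a distant entangled partner, for the qubits on the central edge are in a product state with the qubits of all edges that do not touch it. Nor is it forced by the three postulates alone. If we fix one event law of $N$ and restrict it to each truncation, we obtain event laws which agree exactly on the events they share. It is \textbf{covariance} that makes the central statistics depend on how the apparatus ends, however far away that is.

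\section{Some Objections}

\subsection{The readers are erased}

One might object that most of the readings are reversed, so that their statistics cannot be collected at the end of a run. This is true, and the Born rule for these readers is needed. Without it we could give the values $A_h$ their quantum distribution and let the values $C_h$ be independent fair coins, which would be invariant and would respect the links.

But RQM assigns Born probabilities to an event whether or not its record survives. Each reader is an ordinary observer who looks at two records that have not been disturbed since they were written. To exempt her is to say that quantum mechanics fails for what she sees, because of what will later be done to her. That is a possible position, but it gives up first-person universality. Collapse theories such as that of ref \cite{Tumulka} also lie outside our postulates, as does the proposal of ref \cite{Adlam26b} to distinguish a friend's own outcome from the variable to which quantum predictions apply.

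Exact agreement with the Born rule is not required. If each correlation in (\ref{pairs}) deviates from its quantum value by at most $\epsilon$, the same proof gives $B\leq4+(4n-2)\epsilon$ for an invariant law, so the contradiction survives for small $\epsilon$.

\subsection{The network is infinite}

The network $N$ has no earliest gate and contains arbitrarily large relative boosts, and one might decline to apply a physical theory to it. By theorem \ref{exist}, no finite network could take its place in theorem \ref{main}. In this respect our result asks for more than the arguments of section \ref{consistency}, which need only a few observers.

However, a theory restricted to finite networks is still subject to theorem \ref{finite}. It must say that the statistics of two outcomes depend by a fixed amount on apparatus outside any given region, even though the gates and quantum states inside that region are unchanged. The maximum-entropy rule shows that this is logically consistent. It also means that such a theory cannot in general give even approximate probabilities for the events in a region from a description of a large neighbourhood of it.

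\subsection{Random frames and patchwork laws}

It has been proposed that a preferred foliation could be extracted covariantly from the quantum state \cite{Durr}, or drawn at random from a Lorentz-invariant distribution, although the natural candidate cannot be normalized \cite{Drezet}. Neither device helps here. The state of $N$ is itself invariant under $\Gamma$. If any auxiliary structure were chosen covariantly, at random or otherwise, and then used covariantly to produce an event law, averaging over it would give an invariant event law.

Alternatively one might abandon a global distribution in favour of the patchwork description contemplated in ref \cite{AR}. But our proof needs joint probabilities only for the $2n$ values $C_h,A_{\bar h}$ at a vertex and the four values on an edge. Any covariant patchwork which covers these finite sets, agrees on their overlaps and reproduces the readers' correlations is excluded as well. A surviving patchwork must deny that some finite set of absolute events has consistent joint probabilities.

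Finally, the links themselves are essential. Without them, we could draw the outputs of each gate independently from their Born distribution, and this rule would be covariant on all networks. The conflict arises from requiring that readers learn what the earlier observers really saw.

\section{Conclusion}

We have shown that \textbf{cross-perspective links} is always compatible with each observer's Born rule, so that a single distribution over all quantum events exists for every network. For finite networks, and in one spatial dimension, it can be chosen covariantly. In two or more spatial dimensions there is a network for which every such distribution breaks a spacetime symmetry, and every covariant rule for finite networks retains a fixed sensitivity to arbitrarily remote apparatus.

Letting the laws act all at once therefore does not by itself reconcile absolute events with relativity. A theory which keeps the links and first-person universality must accept structure that is not determined covariantly by the experiment, deny consistent joint probabilities to some of its events, or exclude networks like $N$ and accept the behaviour in theorem \ref{finite}. Our construction uses $64$ pairs of laboratories at each vertex. We have not determined the smallest number for which the obstruction occurs.

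\end{document}
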